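\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wA}{\widehat{\A}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\Rr}{\mathsf{R}}
\newcommand{\wR}{\widehat{\mathsf{R}}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Higher homotopy groups without minimality]
{Completed higher homotopy groups of hypersolvable arrangements,
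without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi_p$ be the first non-zero higher homotopy group of the complement
of an arrangement which is hypersolvable but not supersolvable. Macinic,
Matei and Papadima found a presentation of $\pi_p$ over the completed group
ring whose linear part is combinatorial, and concluded that the second
nilpotent quotient of $\pi_p$ is combinatorial. We derive their theorem from
one exact sequence in homology with local coefficients and Nakayama's lemma.
Minimal cell structures, on which the original proof rests, are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\A$ be a central complex hyperplane arrangement which is
\emph{hypersolvable}, in the sense of Jambu and Papadima \cite{JP1,JP2},
and not supersolvable. Its complement $X$ sits inside the aspherical
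complement $Y$ of a supersolvable arrangement, and the two spaces have the
same fundamental group $\pi_1$. Let $p+1$ be the first degree in which their
Betti numbers differ. By a theorem of Papadima and Suciu \cite{PS}, the
higher homotopy of $X$ begins with $\pi_p:=\pi_p(X)$. We regard $\pi_p$ as a
right module over $\Rr:=\Z\pi_1$, filtered by the powers of the augmentation
ideal $I$, and we put $\wR:=\varprojlim \Rr/I^q$.

The group $\gr^0_I\pi_p$ was computed in \cite{PS}. Dimca and Papadima
\cite{DP} determined all of $\gr^\bullet_I\pi_p$ when $\A$ has rank $p+1$.
In arbitrary rank, Macinic, Matei and Papadima \cite{MMP} obtained a
presentation of $\pi_p\otimes_\Rr\wR$ whose matrix has no constant term, and
whose linear term can be read from the Orlik--Solomon ideal.

Their proof, the only one we know of, has four steps. The first uses Morse
theory to construct minimal cell structures on $X$ and $Y$ with a common
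$p$-skeleton \cite[Corollary~6, Propositions 14 and 15]{DP}. The second
extracts from them a presentation of $\pi_p$ over $\Rr$; see \cite{PS} and
\cite[Theorem~16]{DP}. The third linearizes the equivariant boundary maps of
a minimal complex \cite[Theorem~20]{DP}. The fourth removes the superfluous
generators, by a filtered change of basis over $\wR$.

Our aim is to build the final presentation directly.

\subsection{Results}

Theorem~\ref{th:main} below is the presentation theorem
\cite[Theorem~3.1]{MMP}, over $\Z$ and with no extra hypothesis. (We use the
numbering of the arXiv version.) The idea of the proof is as follows. Let $F$
be the augmentation ideal of $\wR$. By Nakayama's lemma, it is enough to find
generators and relations modulo $F$. The homology sequence of $(Y,X)$ with
coefficients in
\begin{equation}\label{eq:coef}
0\to F\to\wR\to\Z\to0
\end{equation}
supplies both. The generators are $H_{p+1}(Y,X)$, and the relations are the
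image of the connecting homomorphism. Hence \emph{any lift of the connecting
homomorphism to the module of relations is a presentation}. Its linear part
is given by the Alexander--Whitney formula.

Besides textbook algebra and topology, we quote only the standard facts on
$X$ and $Y$ needed to set up the statement, and the classical Lefschetz
theorem on generic sections. None of the four steps above is assumed.

The combinatorial description of $\pi_p/\pi_pI^2$ from
\cite[Theorem~3.5]{MMP} follows in Theorem~\ref{th:two}. The torsion criterion
\cite[Theorem~4.1]{MMP} is recovered in Theorem~\ref{th:tors}, as an
isomorphism of torsion subgroups.

The separate ingredients are not new. Lemma~\ref{lem:conn} is contained in
\cite{PS,DP}. Lemma~\ref{lem:hur} is a standard form of the Hurewicz theorem.
Homology of $(Y,X)$ with rank one local coefficients was related to $\pi_p$
in \cite[\S3]{PS}, for subcomplexes of minimal complexes; see also Randell
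\cite{R} on coinvariants for generic sections. Lemma~\ref{lem:cup} is a
special case of \cite[Theorem~A]{PS2}. We prove all three lemmas here.
Nakayama's lemma is used as in the usual construction of minimal
presentations over a local ring. Our contribution is the observation that
these ingredients suffice.

\subsection{Questions}

Like the original argument, ours identifies only the linear part of the
presentation. It does not decide whether the groups $\gr^q_I\pi_p$ are always
combinatorial for $q\ge2$.

\section{Homology with local coefficients}
\label{sec:prel}

Unless otherwise indicated, homology and tensor products are over $\Z$. Let
$\Lambda^\bullet$ be the exterior algebra on generators $e_H$, $H\in\A$, and
let $\delta$ be the graded derivation with $\delta e_H=1$. The Orlik--Solomon
ideal $\I$ is generated by the elements $\delta e_S$, where $S\subseteq\A$ is
dependent. Let $\I_2$ be the ideal generated by the degree $2$ part of $\I$.
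Recall from \cite{OT} that the complement of any central arrangement has the
homotopy type of a finite complex, that its cohomology ring is its
Orlik--Solomon algebra $\Lambda/\I$, that this algebra is torsion-free, and
that $e_S\notin\I$ when $S$ is independent.

Let $U$ be the ambient space of $\A$. By \cite[Theorem~2.4]{JP2} (see also
\cite[Theorem~4.2]{DS}), there is a supersolvable arrangement $\wA$, in a
vector space containing $U$, such that $H\mapsto H\cap U$ is a bijection
$\wA\to\A$ under which dependent triples correspond. Let $Y$ be its
complement, so that $X=Y\cap U$. A supersolvable arrangement has aspherical
complement \cite{FR,T} and quadratic Orlik--Solomon algebra \cite{SY}. Thus
$H^\bullet Y\to H^\bullet X$ is the projection $\Lambda/\I_2\to\Lambda/\I$.
Consequently, the natural map
\[
\Pi_\bullet\colon H_\bullet Y\to H_\bullet(Y,X)
\]
is a surjection of finitely generated free abelian groups, dual to the
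inclusion $\I/\I_2\hookrightarrow\Lambda/\I_2$.

A set $S$ is dependent if and only if $\delta e_S\in\I$, because
$e_H\,\delta e_S=\pm e_S$ for $H\in S$. Since $\A$ is not supersolvable, its
dependent sets differ from those of $\wA$, so $\I\ne\I_2$. By definition,
$p+1$ is the lowest degree in which $\I/\I_2$ is non-zero. Hence $p$ is
combinatorial, and $2\le p<\infty$.

We use the Lefschetz theorem of Hamm and L\^e \cite{HL}, \cite[\S1.6]{D} in
the following form. \emph{Let $P$ be the complement of a central arrangement
of rank greater than $k$. Let $L$ be a $(k+1)$-dimensional linear subspace on
which every independent set of $k+1$ hyperplanes stays independent. Then the
pair $(P,P\cap L)$ is $k$-connected.} The hypothesis says that $\mathbb{P}(L)$
is transverse to all projective flats. Passing from projective to affine
complements does not change relative homotopy groups.

\begin{lemma}\label{lem:conn}
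The pair $(Y,X)$ is $p$-connected.
\end{lemma}

\begin{proof}
The ideals $\I$ and $\I_2$ agree in degree $p$, so $\A$ and $\wA$ have the
same independent sets of size $p+1$. Such sets exist, as $H^{p+1}Y\ne0$. All
of them stay independent on a general $(p+1)$-dimensional subspace
$L\subseteq U$, and $Y\cap L=X\cap L$. Therefore $(Y,X\cap L)$ and
$(X,X\cap L)$ are $p$-connected. Apply the homotopy sequence of the triple.
\end{proof}

In particular, the preimage $\wX$ of $X$ in the universal cover $\wY$ is the
universal cover of $X$. Let $\pi_1$ act on the right, by $y\cdot g=g^{-1}y$.
The singular chain complex $C:=C_\bullet(\wY,\wX)$ consists of free right
$\Rr$-modules. For a left $\Rr$-module $N$, we write $H_\bullet(Y,X;N)$ for
the homology of $C\otimes_\Rr N$.

\begin{lemma}\label{lem:hur}
There is an isomorphism $H_{p+1}(Y,X;N)\cong\pi_p\otimes_\Rr N$, natural in
$N$. The $\Rr$-module $\pi_p$ is finitely presented.
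\end{lemma}

\begin{proof}
Since $\wY$ is contractible, Lemma~\ref{lem:conn} and the Hurewicz theorem
give $H_iC=0$ for $i\le p$, and $H_{p+1}C=\pi_p$. Let $Z\subseteq C_{p+1}$ be
the module of cycles. The exact sequence
\[
0\to Z\to C_{p+1}\to C_p\to\dots\to C_0\to0
\]
splits, because the $C_i$ are free. It therefore stays exact after tensoring
with $N$, and
\[
H_{p+1}(Y,X;N)=\coker(C_{p+2}\otimes_\Rr N\to Z\otimes_\Rr N)
=\pi_p\otimes_\Rr N.
\]
The same argument applies to the equivariant cellular chains of any finite
CW-pair homotopy equivalent to $(Y,X)$. There $C_{p+2}$ and $Z$ are finitely
generated projective modules, so $\pi_p$ is finitely presented.
\end{proof}

Put $H_1:=H_1Y$, identified with the trivial module $I/I^2$ by
$[g]\mapsto g-1$. Define
\[
\partial_n\colon H_nY\to H_{n-1}Y\otimes H_1
\]
to be $(-1)^n$ times the dual of the multiplication
$(\Lambda/\I_2)^{n-1}\otimes\Lambda^1\to(\Lambda/\I_2)^n$.

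\begin{lemma}\label{lem:cup}
The map $\partial_n$ is the connecting homomorphism, in the homology of $Y$,
of the coefficient sequence
\begin{equation}\label{eq:coef2}
0\to H_1\to\Rr/I^2\to\Z\to0.
\end{equation}
\end{lemma}

\begin{proof}
Choose a lift $\tilde y\in\wY$ of each point $y\in Y$. If $\gamma$ is a path
from $y$ to $y'$, its lift ending at $\tilde y'$ starts at
$\tilde y\cdot g(\gamma)$, for a unique $g(\gamma)\in\pi_1$. The function $g$
is multiplicative and sends a based loop to its class. So a class
$a\in H^1Y=\Hom(\pi_1,\Z)$ is represented by the cocycle $a\circ g$.

Lift each singular simplex so that its last vertex is one of the chosen
points. This identifies $C_\bullet(\wY)$ with $C_\bullet(Y)\otimes\Rr$. Only
the last face of an $n$-simplex $\sigma$ omits the last vertex, so
\[
d(\sigma\otimes1)=d\sigma\otimes1+
(-1)^n\,\sigma|_{[0,\dots,n-1]}\otimes\bigl(g(\sigma|_{[n-1,n]})-1\bigr).
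\]
The connecting homomorphism sends a cycle $z=\sum m_\sigma\sigma$ to the class
of $d(z\otimes1)$ modulo $I^2$. For an $(n-1)$-cocycle $u$, the value of
$u\otimes a$ on this class is
\[
(-1)^n\sum m_\sigma\,u(\sigma|_{[0,\dots,n-1]})\,
a\bigl(g(\sigma|_{[n-1,n]})\bigr)=(-1)^n(u\cup a)(z).\qedhere
\]
\end{proof}

\section{Lifting the connecting homomorphism}
\label{sec:main}

Filter $\wR$ by the ideals $F^q:=\ker(\wR\to\Rr/I^q)$, so that $F=F^1$. The
filtration is multiplicative, and $\gr_F^\bullet\wR=\gr_I^\bullet\Rr$. If a map
$D$ between finitely generated free $\wR$-modules has matrix entries in $F$,
then it raises filtration by one. In this case $\gr_F^\bullet D=0$, and $D$
induces a $\gr^\bullet_I\Rr$-linear map $E_1^\bullet D$ of degree one. The
matrix of $E_1^\bullet D$ is that of $D$, read in $F/F^2=H_1$.

The geometric series shows that $1+F$ consists of units. Hence Nakayama's
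lemma applies: if $M$ is a finitely generated right $\wR$-module, and $M'$ is
a submodule with $M'+MF=M$, then $M'=M$.

Set $V:=H_{p+1}(Y,X)$, and
\[
\Delta:=(\Pi_{p+1}\otimes\id)\circ\partial_{p+2}\colon
H_{p+2}Y\to V\otimes H_1 .
\]

\begin{theorem}[{\cite[Theorem~3.1]{MMP}}]\label{th:main}
For every hypersolvable arrangement $\A$ which is not supersolvable, there is
an exact sequence of right $\wR$-modules
\[
H_{p+2}Y\otimes\wR\xrightarrow{\;D\;}H_{p+1}(Y,X)\otimes\wR
\longrightarrow\pi_p\otimes_\Rr\wR\longrightarrow0,
\]
in which $\gr_F^\bullet D=0$, and $E_1^\bullet D$ is given on the generators
$H_{p+2}Y$ by $\Delta$.
\end{theorem}

\begin{proof}
Put $M:=\pi_p\otimes_\Rr\wR$. By Lemma~\ref{lem:hur}, $M$ is finitely
presented, and $H_{p+1}(Y,X;N)=M\otimes_{\wR}N$ for every left $\wR$-module
$N$. Taking $N=\Z$ gives $M/MF=V$. Lift a basis of $V$ to $M$. The lifts
generate $M$, by Nakayama's lemma, so
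\[
M=(V\otimes\wR)/K,\qquad\text{with } K\subseteq V\otimes F .
\]
The module $K$ is finitely generated, since $M$ is finitely presented.

By right exactness, $M\otimes_{\wR}F=(V\otimes F)/KF$. The exact homology
sequence of $(Y,X)$ with coefficients in \eqref{eq:coef} therefore reads
\[
H_{p+2}(Y,X)\xrightarrow{\;\beta\;}(V\otimes F)/KF
\longrightarrow(V\otimes\wR)/K ,
\]
where the second map is induced by inclusion. Thus $\im\beta=K/KF$. As
$H_{p+2}Y$ is free abelian, the surjection
$\beta\circ\Pi_{p+2}\colon H_{p+2}Y\to K/KF$ lifts to a homomorphism
$H_{p+2}Y\to K$. Let $D$ be its $\wR$-linear extension. Then $\im D+KF=K$, so
$\im D=K$ by Nakayama's lemma. This proves exactness. Moreover,
$\gr_F^\bullet D=0$, because $K\subseteq V\otimes F$.

Reduction modulo $F^2$ maps \eqref{eq:coef} onto \eqref{eq:coef2}, and induces
on $H_{p+1}(Y,X;F)$ the projection $(V\otimes F)/KF\to V\otimes H_1$. By
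naturality in the coefficients, the restriction of $E_1^\bullet D$ to
$H_{p+2}Y$ is $\bar\beta\circ\Pi_{p+2}$, where $\bar\beta$ is the connecting
homomorphism of \eqref{eq:coef2} for the pair $(Y,X)$. By naturality for
$Y\to(Y,X)$ and Lemma~\ref{lem:cup},
\[
\bar\beta\circ\Pi_{p+2}=(\Pi_{p+1}\otimes\id)\circ\partial_{p+2}=\Delta .
\qedhere
\]
\end{proof}

In \cite{MMP}, the map $\partial_{p+2}$ is described as the dual of
multiplication up to sign. The sign does not affect the theorem, since $D$ may
be replaced by $-D$.

\begin{remark}
Lifting $\beta$ itself gives a presentation whose relations are indexed by the
quotient $H_{p+2}(Y,X)$ of $H_{p+2}Y$. Note also that the proof applies to any
$p$-connected pair $(Y,X)$ of finite connected complexes, $p\ge2$, such that
$Y$ is aspherical, $H_\bullet Y$ and $V$ are torsion-free, and $\Pi_{p+2}$ is
onto; here $\partial_n$ is defined from the cup product of $Y$. Such spaces
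need not be minimal. For example, let $E$ be the exterior of a non-trivial
knot, and take $Y=E\vee T^n$ and $X=E\vee(T^n)^{(p)}$, with $n>p$. By Grushko's
theorem, $\pi_1$ needs more than $b_1=n+1$ generators, so neither space has a
minimal cell structure.
\end{remark}

We now pass to the nilpotent quotients. Put $\Rr_q:=\Rr/I^q=\wR/F^q$.

\begin{corollary}\label{cor:q}
For each $q\ge1$, the $\Rr_q$-module $\pi_p/\pi_pI^q$ is the cokernel of the
reduction $D_q\colon H_{p+2}Y\otimes\Rr_q\to V\otimes\Rr_q$ of $D$. One has
$\gr^\bullet_I D_q=0$, $E_1^sD_q=E_1^sD$ for $s<q-1$, and $E_1^{q-1}D_q=0$. In
particular, $\gr_I^0\pi_p=V\ne0$.
\end{corollary}

\begin{proof}
Apply the right exact functor $-\otimes_{\wR}\Rr_q$. The ring
$\gr^\bullet_I\Rr_q$ agrees with $\gr^\bullet_I\Rr$ below degree $q$, and
vanishes from that degree on.
\end{proof}

For $q=2$, only $\Delta$ is involved. By construction, $\Delta$ is dual, up to
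sign, to the multiplication map
\begin{equation}\label{eq:mu}
\mu\colon(\I/\I_2)^{p+1}\otimes\Lambda^1\to(\Lambda/\I_2)^{p+2}.
\end{equation}

\begin{theorem}[{\cite[Theorem~3.5]{MMP}}]\label{th:two}
Under the hypothesis of Theorem~\ref{th:main}, the intersection lattice of
$\A$ determines the filtered ring $\Rr_2$ and the filtered $\Rr_2$-module
$\pi_p/\pi_pI^2$. Moreover, $\gr^1_I\pi_p\cong\coker\Delta$.
\end{theorem}

\begin{proof}
We have $\Rr_2=\Z\oplus H_1$, with augmentation ideal $H_1$ of square zero.
Hence $\im D_2=\im\Delta\subseteq V\otimes H_1$, and Corollary~\ref{cor:q}
gives
\[
\pi_p/\pi_pI^2\cong V\oplus\coker\Delta,\qquad
(v,c)\cdot(m+h)=(mv,\;mc+[v\otimes h]),
\]
for $m\in\Z$ and $h\in H_1$. The submodule $\pi_pI/\pi_pI^2$ is the second
summand. Finally, $V$, $H_1$ and $\Delta$ are obtained by dualizing
\eqref{eq:mu}, which depends only on the lattice.
\end{proof}

\section{Torsion in the second graded piece}
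\label{sec:tors}

Following \cite{MMP}, let $\operatorname{A}_+^\bullet:=\Lambda/\Lambda^+\I$ be
the decomposable Orlik--Solomon algebra, where $\Lambda^+$ is the ideal of
elements of positive degree. The next statement contains
\cite[Theorem~4.1 and Corollary~4.2]{MMP}.

\begin{theorem}\label{th:tors}
Under the hypothesis of Theorem~\ref{th:main}, the groups $\gr^1_I\pi_p$,
$\operatorname{A}_+^{p+2}$ and $(\I/\Lambda^+\I)^{p+2}$ have isomorphic torsion
subgroups. The rank of $\gr^1_I\pi_p$ is
\[
|\A|\,(b_{p+1}Y-b_{p+1}X)-(b_{p+2}Y-b_{p+2}X)+\rank\,(\I/\Lambda^+\I)^{p+2}.
\]
\end{theorem}

\begin{proof}
We have $(\I_2)^{p+2}\subseteq\I^{p+1}\cdot\Lambda^1=(\Lambda^+\I)^{p+2}$,
where superscripts denote degrees. So $\coker\mu=\operatorname{A}_+^{p+2}$. An
integer matrix and its transpose have the same non-zero invariant factors.
Hence $\coker\Delta$ and $\coker\mu$ have isomorphic torsion subgroups, and
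\[
\rank\coker\Delta-\rank\coker\mu=|\A|\rank V-b_{p+2}Y .
\]
Since $\Lambda/\I$ is free abelian,
$\operatorname{A}_+^{p+2}\cong(\I/\Lambda^+\I)^{p+2}\oplus H^{p+2}X$. Both
assertions now follow from Theorem~\ref{th:two}.
\end{proof}

\begin{remark}
It was asked in \cite{MMP} whether $\operatorname{A}_+^\bullet$ is
torsion-free. An affirmative answer is given in Macinic's preprint \cite{M}.
Nothing above depends on it.
\end{remark}

\end{document}
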